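# Global well-posedness for Darcy flows of compressible mixtures with a general equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ continuity equations with the common Darcy velocity $-\nabla P(\rho)$ in a bounded domain. Druet and Jüngel proved global existence when $P=G\circ\Lambda$ with $\Lambda$ convex and 1-homogeneous, in which case the pressure equation decouples. We remove this structural assumption. For equations of state with positive bulk modulus, in every dimension $d\ge2$ and for large non-vacuum data, we obtain unique global classical solutions and global weak solutions. If the initial pressure is Hölder continuous and the composition is merely measurable, we prove existence, uniqueness in a Yudovich-type class, and convergence to equilibrium. The key is a bound on $\|\Delta p\|_{L^\infty}$ that uses no regularity of the composition.

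## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain, and let $Q_T=\Omega\times(0,T)$. We consider

$$
\partial_t\rho_i=\operatorname{div}(\rho_i\nabla p)\quad(i=1,\dots,N),\qquad p=P(\rho),\qquad \partial_\nu p|_{\partial\Omega}=0,\qquad \rho(0)=\rho^0. \tag{1}
$$

The constant in Darcy's law has been absorbed into the time scale.

### 1.1 Previous results

Druet and Jüngel [8] treat $d=3$ and $P=G(\Lambda(\rho))$, with $G$ increasing and $\Lambda$ convex and positively 1-homogeneous. For bounded data without vacuum they prove two theorems.

* In $C^{2+\alpha}$ domains there is a unique global classical solution if $\rho^0\in C^{1+\alpha}$, $p^0\in C^{2+\alpha}$ and $\partial_\nu p^0=0$.
* In curvilinear polyhedra there is a global weak solution if $p^0\in H^1$. It satisfies $\Delta p\in L^k(Q_T)$ for some $k>4/3$, and it is the only solution of the continuity equations with its velocity field.

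Their proof extends the two-species argument of [4]. It rests on the fact that $\Lambda(\rho)$ solves a closed porous medium equation.

Vacuum and reaction terms are treated in [11, 12], for pressures depending only on the total density. Species-dependent velocities are treated locally in time in [7] and in one dimension in [9, 20]. In these three papers the pressures are functions of linear combinations of the densities.

Less is known when the compressibility depends on the composition.

* For van der Waals mixtures, global weak solutions were constructed in [13] after adding diffusion fluxes. As recorded in [8], these fluxes could not be removed.
* Amirat, Hamdache and Ziani [1] obtained global weak solutions of a binary "slightly compressible" model, in which the term $|\nabla p|^2$ in (5) below is dropped. Classical solutions of such models are known locally in time [2].
* For a related two-phase system with two pressure laws, global solutions are known near constant states [5].

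To my knowledge, large-data global regularity for (1) in several dimensions was known only for $P=G\circ\Lambda$.

### 1.2 Results

Let $S=\{u\in[0,1]^N:\sum_i u_i=1\}$. We describe the equation of state by the total density $R(p,u)$ at pressure $p$ and composition $u\in S$.

**(H)** $I\subset\mathbb R$ is an open interval, and $R:I\times S\to(0,\infty)$ is continuous. The compressibility $b=\partial_p\log R$ exists, is positive, and belongs to $C^1(I\times S)$. The pressure law is defined by $P(R(p,u)u)=p$.

For smooth $P$ one has $1/b=\rho\cdot\nabla P(\rho)$, the bulk modulus. Apart from smoothness, (H) therefore says only that the bulk modulus is positive and that every composition attains every pressure in $I$. The sign condition is natural: for constant composition, (1) is backward parabolic wherever the bulk modulus is negative.

The following laws satisfy (H).

1. All laws of [8]. Here $R=G^{-1}(p)/\Lambda(u)$, and $b$ is a $C^2$ function of $p$ alone.
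2. Dalton's law $P=\sum_i c_i\rho_i^{\gamma_i}$, with $c_i>0$ and arbitrary $\gamma_i\ge1$.
3. Amagat's law $\sum_i\rho_i/R_i(p)=1$, with $R_i\in C^2(I)$ and $R_i,R_i'>0$. Segregated data then describe immiscible fluids of equal viscosity, each with its own equation of state.
4. The van der Waals law
$$P=\frac{\theta\sum_i\rho_i}{1-\sum_i V_i\rho_i}-\sum_{i,j}a_{ij}\rho_i\rho_j,\qquad V_i>0,\ a_{ij}\ge0,$$
at supercritical temperature, that is, when $27\theta\sum_i V_iu_i>8\sum_{i,j}a_{ij}u_iu_j$ on $S$.

We assume (H) throughout. All initial data have the form $\rho^0=R(p^0,u^0)u^0$, where $u^0:\Omega\to S$ and $p^0:\Omega\to[p_-,p_+]\subset I$ are measurable.

A **weak solution** is a function $\rho=R(p,u)u$ with the following properties for every $T$. The pressure $p\in L^2(0,T;H^1(\Omega))$ takes values in a compact subset of $I$. The zero extensions of $\rho$ and of $v=-\nabla p$ satisfy $\partial_t\rho_i+\operatorname{div}(\rho_iv)=0$ and $\rho(0)=\rho^0$ in distributions on $\mathbb R^d\times[0,T)$.

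A weak solution is a **Yudovich solution** if also $\operatorname{div}v\in L^1(0,T;L^\infty(\mathbb R^d))$. Equivalently, $\Delta p\in L^1(0,T;L^\infty(\Omega))$ and $\partial_\nu p=0$ weakly.

Fix $\alpha\in(0,1)$.

**Theorem A (classical solutions).** *Let $\partial\Omega\in C^{2+\alpha}$, $\rho^0\in C^1(\overline\Omega)$, $p^0\in C^{2+\alpha}(\overline\Omega)$ and $\partial_\nu p^0=0$. Then (1) has a unique global solution with $\rho\in C^1(\overline Q_T)$ and $p\in C^{2+\alpha,1+\alpha/2}(\overline Q_T)$ for all $T$. If $b$ and $\rho^0$ are of class $C^{1+\alpha}$, then $\rho(t)$ is bounded in $C^{1+\alpha}(\overline\Omega)$ on bounded time intervals.*

**Theorem B (measurable compositions).** *Let $\partial\Omega\in C^{2+\alpha}$ and $p^0\in C^\beta(\overline\Omega)$ for some $\beta\in(0,1)$. Then (1) has a unique global Yudovich solution. There are $C,\gamma,\lambda>0$, independent of $u^0$, such that*

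$$
\|\partial_tp(t)\|_\infty+\|\nabla p(t)\|_\infty^2+\|\Delta p(t)\|_\infty\le C\,t^{\gamma-1}e^{-\lambda t}\qquad\text{for a.e. }t>0. \tag{2}
$$

*Moreover, $u(t)=u^0\circ X_t^{-1}$, where the flow maps $X_t$ of $-\nabla p$ are bi-Hölder homeomorphisms of $\overline\Omega$, uniformly in $t\ge0$. As $t\to\infty$:*

* *$X_t$ converges uniformly to a bi-Hölder homeomorphism $X_\infty$;*
* *$u(t)\to u^0\circ X_\infty^{-1}$ in $L^1(\Omega)$;*
* *$p(t)$ converges uniformly and exponentially to the constant $p_\infty$ determined by $\int_\Omega R(p^0,u^0)/R(p_\infty,u^0)\,dy=|\Omega|$.*

**Theorem C (rough pressures and domains).** *Let $\Omega$ be of class $C^2$ near every point of $\partial\Omega\setminus\Sigma$, where $\Sigma\subset\partial\Omega$ is compact and $\mathcal H^{d-2}(\Sigma)<\infty$. Let $p^0$ be the restriction of a function in $H^s(\mathbb R^d)$ for some $s\in(0,1]$. Then (1) has a global weak solution such that*

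$$
D^2p\in L^k\big(0,T;L^2(\Omega\cap K)\big)\qquad\text{for all }1\le k<\tfrac2{2-s},\ T<\infty,\ K\Subset\mathbb R^d\setminus\Sigma .
$$

*Furthermore, $\rho$ is the only bounded solution of the continuity equations with velocity $-\nabla p$ and datum $\rho^0$.*

Theorem A contains [8, Theorem 1]. Theorem C extends the existence and uniqueness assertions of [8, Theorem 2] to general pressure laws, dimensions and domains. It also lowers the requirement $p^0\in H^1$ to $p^0\in H^s$ for any $s>0$. Theorem B has no counterpart in [8].

One assertion of [8] is not extended, namely the integrability of $\Delta p$ up to the edges of a polyhedron. Vacuum and reaction terms are not treated.

### 1.3 Method

For a general law the pressure solves a non-divergence equation whose leading coefficient is transported by $-\nabla p$. That coefficient has no a priori continuity, so Schauder theory cannot be started.

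We differentiate the equation in time and use the transport structure to remove every derivative of the coefficient. This gives identity (9). The resulting estimate is critical for the parabolic scaling, and the Krylov–Safonov theorem makes it subcritical.

Several ingredients are borrowed. The splitting into pressure and transported fractions is from [4, 8]. Lebesgue-space estimates of Aronson–Bénilan type for multi-species models appear in [11]. Controlling quadratic gradient terms by continuity is classical [16]. The use of log-Lipschitz flows follows Yudovich [21], and the comparison of flows in $L^2$ follows Loeper [18]. Compactness of density ratios by renormalization is familiar from [6, 19].

## 2. Preliminaries

Constants may always depend on $d$, $R$ and $p_\pm$. Except in Section 7, $\partial\Omega\in C^{2+\alpha}$ and constants may also depend on $\Omega$. Put $\omega(h)=h\log(e+1/h)$, which is increasing and concave.

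We use three classical estimates for functions $f$ with $\partial_\nu f=0$. For $1<m<\infty$,

$$
\begin{gathered}
\|\nabla f\|_{W^{1,m}}\le C_m\|\Delta f\|_m,\qquad
|\nabla f(x)-\nabla f(x')|\le C\|\Delta f\|_\infty\,\omega(|x-x'|),\\
\|\nabla f\|_\infty^2\le C\|f\|_\infty\|\Delta f\|_\infty .
\end{gathered}\tag{3}
$$

These are the Calderón–Zygmund estimate, the log-Lipschitz potential estimate, and the rescaled local gradient estimate. The reflection in the proof of Lemma 1 reduces them to interior estimates for an operator with Lipschitz leading coefficients.

**Lagrangian form.** For a classical solution let $X_t$ be the flow of $-\nabla p$. Set $J_t=\det\nabla X_t$ and $\Pi_t(y)=p(X_t(y),t)$. Then $\partial_tJ_t=-J_t\,\Delta p(X_t,t)$. The continuity equations say that $\rho(X_t,t)J_t=\rho^0$, or equivalently

$$
u(X_t(y),t)=u^0(y),\qquad J_t(y)=j(\Pi_t(y),y),\qquad 
j(\pi,y):=\exp\Big(-\int_{p^0(y)}^{\pi}b(\pi',u^0(y))\,d\pi'\Big). \tag{4}
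$$

On $[p_-,p_+]\times\Omega$, both $j$ and $-\partial_\pi j$ lie between positive constants. Differentiating (4) in time gives

$$
b(p,u)\big(\partial_tp-|\nabla p|^2\big)=\Delta p,\qquad \partial_tu=\nabla p\cdot\nabla u,\qquad\partial_\nu p=0. \tag{5}
$$

A **regular solution** is a solution of (5) with $p\in C^{2+\alpha,1+\alpha/2}(\overline Q_T)$ and $u\in C^1(\overline Q_T;S)$. By the maximum principle, $p_-\le p\le p_+$. Integrating (5) along the flow gives back (4), so $\rho=R(p,u)u$ is a Yudovich solution.

**Energy.** For $\pi,k\in[p_-,p_+]$ let
$$e(\pi,k,y)=\int_k^\pi(\pi'-k)\,|\partial_\pi j(\pi',y)|\,d\pi'.$$
This is comparable to $(\pi-k)^2$. We have $\partial_t e(\Pi_t,k,y)=-(\Pi_t-k)\partial_tJ_t$ and $\int\Pi_t\,\partial_tJ_t\,dy=-\int p\Delta p\,dx=\|\nabla p\|_2^2$. Hence, for every measurable $k:\Omega\to[p_-,p_+]$,

$$
\frac d{dt}\int_\Omega e(\Pi_t(y),k(y),y)\,dy+\|\nabla p\|_2^2=\frac d{dt}\int_\Omega kJ_t\,dy. \tag{6}
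$$

## 3. Hölder continuity of the pressure

**Lemma 1.** *Let $p\in C^{2,1}(\overline\Omega\times(0,T])$ take values in $[p_-,p_+]$. Suppose that $\partial_\nu p=0$ and $|\partial_tp-a\Delta p|\le|\nabla p|^2$, where $a(x,t)$ lies between two positive constants. The following hold with constants independent of $T$.*

*(a) For some $\mu_0\in(0,1)$,*
$$
|p(x,t)-p(x',t')|\le C\left(\frac{|x-x'|+|t-t'|^{1/2}}{\min(1,t,t')^{1/2}}\right)^{\mu_0}.
$$
*For $x$ in a compact set $K$, the constants depend on $\Omega$ only through the $C^2$ charts of $\partial\Omega$ in a fixed neighbourhood of $K$.*

*(b) If $p$ is continuous up to $t=0$ and $p(0)\in C^\beta(\overline\Omega)$, then $\sup_t\|p(t)\|_{C^\mu}\le C$ with $\mu=\frac12\min(\beta,\mu_0)$. Here $C$ also depends on $\beta$ and $\|p(0)\|_{C^\beta}$.*

**Proof.** Locally $\Omega=\{x_d>\psi(x')\}$. Let $n=(-\nabla\psi,1)$, let $\chi$ be a mollifier on $\mathbb R^{d-1}$, and set
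$$
\Psi(y)=(y',\psi(y'))+y_d\int n(y'+y_d\zeta)\chi(\zeta)\,d\zeta .
$$
One derivative of the last term can be moved onto $\chi$. Hence $\Psi$ is a local $C^2$ diffeomorphism, with bounds depending only on $\|\psi\|_{C^2}$. Also $\partial_d\Psi=n$ on $\{y_d=0\}$.

It follows that $\partial_d(p\circ\Psi)=0$ on $\{y_d=0\}$. The even extension $\hat p$ of $p\circ\Psi$ is therefore $C^{2,1}$ and satisfies
$$
|\mathcal L\hat p|\le C(1+|\nabla\hat p|^2),\qquad \mathcal L=\partial_t-a^{ij}\partial_{ij},
$$
with bounded, uniformly elliptic $a^{ij}$. So it suffices to argue at interior points.

(a) Take a parabolic cylinder of radius $\ell$, and let $f$ be $\hat p-\inf\hat p$ or $\sup\hat p-\hat p$ on it. For a large fixed $\kappa$, the function $1-e^{-\kappa f}$ is comparable to $f$ and satisfies $\mathcal L(1-e^{-\kappa f})\ge-C$. Apply the Krylov–Safonov weak Harnack inequality ([15], [17, Ch. VII]) to both choices of $f$. This gives $\operatorname{osc}_{\ell/4}\hat p\le(1-c)\operatorname{osc}_\ell\hat p+C\ell^2$. Iteration proves (a).

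(b) The functions $w=e^{\pm\kappa\hat p}$ satisfy $\mathcal Lw\le C$. On a ball of fixed radius about $y_0$, the maximum principle gives, for $0<\varepsilon\le1$ and large $C_1,C_2$,
$$
w(y,t)\le w(y_0,0)+C_1\big(\varepsilon^\beta+\varepsilon^{\beta-2}(|y-y_0|^2+C_2t)\big).
$$
Taking $y=y_0$ and $\varepsilon=\sqrt t$ shows that $\|p(t)-p(0)\|_\infty\le Ct^{\beta/2}$. To bound $|p(x,t)-p(x',t)|$, use this when $t\le|x-x'|$, and use (a) otherwise. ∎

## 4. The main estimate

**Proposition 2.** *Every regular solution satisfies (2) on its interval of existence. The constants $C,\gamma,\lambda>0$ depend only on $\Omega$, $R$, $p_\pm$, $\beta$ and a bound for $\|p^0\|_{C^\beta}$.*

**Proof.** Write $b=b(p,u)$ and $b'=(\partial_pb)(p,u)$, and set
$$
z=\partial_tp,\qquad g=|\nabla p|^2,\qquad q=z-g,\qquad W=|z|+g+|D^2p| .
$$
Thus $\Delta p=bq$. The functions $b$, $1/b$ and $b'$ are bounded.

**Step 1: an identity without derivatives of $u$.** The coefficient $b$ is $C^1$ in $(x,t)$. Hence the time difference quotients of $p$ are bounded solutions of linear Neumann problems with uniformly bounded coefficients and right-hand sides. Testing with their Laplacian times a cutoff in time shows that $\partial_tz,D^2z\in L^2(\Omega\times(t_0,T))$ for $t_0>0$, and that $\partial_\nu z=0$. This qualitative information justifies the following computations.

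Differentiating (5) gives

$$
b\,\partial_tz-\Delta z=2b\nabla p\cdot\nabla z-q\,\partial_tb. \tag{7}
$$

Since $u$ is transported, $\partial_tb=\nabla p\cdot\nabla b+b'q$. Integrate by parts, using $\partial_\nu p=0$ and $\Delta p=bq$. For $\varphi\in H^1(\Omega)$ we get

$$
\int\varphi\,\partial_tb=-\int b\nabla p\cdot\nabla\varphi+\int(b'-b^2)q\varphi. \tag{8}
$$

Let $\Phi=\Phi(z)$ be $C^1$ and piecewise $C^2$. Multiplying (7) by $\Phi'$ gives
$$
\frac d{dt}\int b\Phi+\int\Phi''|\nabla z|^2=2\int b\Phi'\nabla p\cdot\nabla z+\int(\Phi-q\Phi')\,\partial_tb .
$$
Apply (8) with $\varphi=\Phi-q\Phi'$, for which $\nabla\varphi=\Phi'\nabla g-q\Phi''\nabla z$. We obtain

$$
\begin{aligned}
\frac d{dt}\int b\Phi+\int\Phi''|\nabla z|^2
={}&\int b(2\Phi'+q\Phi'')\nabla p\cdot\nabla z-\int b\Phi'\nabla p\cdot\nabla g\\
&+\int(b'-b^2)\,q\,(\Phi-q\Phi').
\end{aligned}\tag{9}
$$

Note that $|q|\le W$, $|\nabla p|\le W^{1/2}$ and $|\nabla p\cdot\nabla g|\le2W^2$.

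**Step 2: $g$ is of lower order.** Let $\mu$ be as in Lemma 1(b), and set $\sigma=\mu/4$. Let $m\ge2d/\mu$ and $A=1+\|p\|_{W^{2,m}}$. By Morrey's inequality, $\|\nabla p\|_{C^{1-\mu/2}}\le CA$. Together with the $C^\mu$ bound this gives
$$
\|\nabla p\|_\infty\le C\big(\ell^{\mu-1}+\ell^{1-\mu/2}A\big)\qquad(0<\ell\le1).
$$
Choose $\ell=A^{-1/(2-3\mu/2)}$. Since $(1-\mu)/(1-3\mu/4)\le1-\sigma$, we get $\|g\|_\infty\le CA^{1-\sigma}$.

By (3), $A\le C(1+\|z\|_m+\|g\|_\infty)$, and the last term can now be absorbed. Therefore

$$
\|W\|_m\le C_m(1+\|z\|_m),\qquad\|g\|_\infty\le C_m(1+\|z\|_m)^{1-\sigma}. \tag{10}
$$

**Step 3: $L^r$ bounds.** Let $r\ge2d/\mu$ be an even integer. In this step constants depend on $r$. Put
$$
Y=\int bz^r,\qquad \mathcal E=\int z^{r-2}|\nabla z|^2,\qquad Z=\|z\|_{r+1}.
$$
Take $\Phi=z^r$ in (9). Young's inequality and (10) give

$$
Y'+\mathcal E\le C\int W^{r+1}\le C(1+Z)^{r+1}. \tag{11}
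$$

Next multiply $bz=\Delta p+bg$ by $z|z|^{r-1}$ and integrate by parts:
$$
cZ^{r+1}\le r\int|z|^{r-1}|\nabla z||\nabla p|+C\int gz^r\le r\,\mathcal E^{1/2}\Big(\int gz^r\Big)^{1/2}+C\int gz^r .
$$
By (10), $\int gz^r\le C(1+Z)^{r+1-\sigma}$. When $Z$ is large, the last term is absorbed and we find $\mathcal E\ge cZ^{r+1+\sigma}$. Thus $\mathcal E\ge cZ^{r+1+\sigma}-C$ in all cases.

The dissipation therefore dominates the right-hand side of (11). Since $Y\le CZ^r$, we obtain
$$
Y'+cY^{1+(1+\sigma)/r}\le C.
$$
This implies $Y(t)\le C(1+t^{-r/(1+\sigma)})$, regardless of $Y(0)$. By (10),

$$
\|W(t)\|_r\le C_r\big(1+t^{-1/(1+\sigma)}\big)\qquad\text{for every }r<\infty. \tag{12}
$$

The exponent $\sigma$ does not depend on $r$.

**Step 4: the $L^\infty$ bound.** Let $m>d+2$, $0<\tau\le\min(1,t/2)$ and $Q=\Omega\times(t-\tau,t)$. We claim that

$$
\|W\|_{L^{2m}(Q)}\le L\tau^{1/(2m)}\ \text{ and }\ L\tau\le C_0\quad\Longrightarrow\quad\|z(t)\|_\infty\le C(m,C_0)\,L\,\tau^{-d/(2m)}. \tag{13}
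$$

Let $\zeta$ be the affine function of time with $\zeta(t-\tau)=0$ and $\zeta(t)=1$. For $k\ge0$ and either sign, put $w_k=(\pm\zeta z-k)_+$ and $A_k=\{w_k>0\}\subset Q$.

Use (9) with $\Phi=\frac12w_k^2$. Then $\Phi''=\zeta^2\mathbf 1_{A_k}$ and $|\Phi'|\le\zeta W\mathbf 1_{A_k}$. The time dependence of $\zeta$ adds a term whose integrand is at most $C\tau^{-1}W^2\mathbf 1_{A_k}$. Young's inequality gives
$$
\sup_{(t-\tau,t)}\|w_k\|_2^2+\|\nabla w_k\|_{L^2(Q)}^2\le C\iint_{A_k}F^2,\qquad F=W^{3/2}+\tau^{-1/2}W .
$$
The hypotheses of (13) imply $\|F\|_{L^m(Q)}\le CL\tau^{1/m-1/2}$.

The parabolic embedding into $L^{2(d+2)/d}(Q)$ has a constant that is uniform for $\tau\le1$ [16, Ch. II, §3]. Hence, for $h>k$,
$$
(h-k)\,|A_h|^{\frac d{2(d+2)}}\le CL\tau^{\frac1m-\frac12}\,|A_k|^{\frac12-\frac1m}.
$$
Since $m>d+2$, Stampacchia's lemma [14, Ch. II, Lemma B.1] applies. For any $k_0\ge0$ it gives $|A_k|=0$ at the level
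$$
k=k_0+CL\tau^{\frac1m-\frac12}|A_{k_0}|^{\frac1{d+2}-\frac1m}.
$$
Take $k_0=L\tau^{-d/(2m)}$. Chebyshev's inequality in $L^m(Q)$ gives $|A_{k_0}|\le C\tau^{(d+2)/2}$, and hence $k\le Ck_0$. As $z$ is continuous, (13) follows.

Now fix $m$ so large that
$$\gamma:=1-\frac1{1+\sigma}-\frac d{2m}>0.$$
For $t\le2$, (12) allows us to apply (13) with $\tau=t/2$ and $L=Ct^{-1/(1+\sigma)}$. This gives $\|z(t)\|_\infty\le Ct^{\gamma-1}$. With (10) and $\Delta p=b(z-g)$, we obtain (2) for $t\le2$.

**Step 5: decay.** Since $j(p_-,\cdot)\ge1\ge j(p_+,\cdot)$, there is a unique $p_\infty\in[p_-,p_+]$ with $\int j(p_\infty,y)\,dy=|\Omega|$. Let $\mathcal F(t)=\int e(\Pi_t,p_\infty,y)\,dy$. This is comparable to $\|p(t)-p_\infty\|_2^2$. Since $\int J_t\,dy=|\Omega|$, identity (6) gives $\mathcal F'=-\|\nabla p\|_2^2$.

We also have $\int\big(j(\Pi_t,y)-j(p_\infty,y)\big)dy=0$. This says that $p(t)-p_\infty$ has mean zero with respect to a weight lying between positive constants. Poincaré's inequality therefore gives $\mathcal F\le C\|\nabla p\|_2^2$, so $\mathcal F$ decays exponentially.

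In what follows $\lambda>0$ may decrease from line to line. Interpolation with (12) gives $\|p(t)-p_\infty\|_{C^1}\le Ce^{-\lambda t}$ for $t\ge1$.

Let $t\ge2$ and $Q=\Omega\times(t-1,t)$. The identity
$$\int bz^2+\frac12\frac d{dt}\int g=\int bgz$$
gives $\|z\|_{L^2(Q)}\le Ce^{-\lambda t}$. By (3) the same bound holds for $\|W\|_{L^2(Q)}$. By interpolation with (12) it holds for $\|W\|_{L^{2m}(Q)}$. Now (13) with $\tau=1$ proves (2) for $t\ge2$. ∎

## 5. Uniqueness and stability

Consider a Yudovich solution. By (3), $v$ is bounded and log-Lipschitz on $\overline\Omega$, with constants integrable in time. It is also tangent to $\partial\Omega$. With $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, we thus have $|v\cdot\nabla\delta|\le C\|\Delta p\|_\infty\,\omega(\delta)$ near the boundary.

By Osgood's lemma, trajectories starting in $\Omega$ are unique and do not reach $\partial\Omega$ in either time direction. The flow maps extend to homeomorphisms of $\overline\Omega$ with

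$$
|X_t^{\pm1}(y)-X_t^{\pm1}(y')|\le C|y-y'|^{\exp(-C\int_0^t\|\Delta p\|_\infty)}. \tag{14}
$$

The zero extension of $v$ belongs to $L^1(0,T;BV\cap L^\infty)$ and has divergence in $L^1(0,T;L^\infty)$. For such fields, bounded solutions of the continuity equation are unique and are represented by the flow [3, 6]. Precisely, with $J_t=\exp\big(-\int_0^t\Delta p(X_{t'},t')\,dt'\big)$,
$$
(X_t)_\#(J_t\,dy)=dx,\qquad\rho(X_t,t)J_t=\rho^0\quad\text{a.e.}
$$
Hence (4) holds almost everywhere.

**Proposition 3.** *Let $\rho$ and $\tilde\rho$ be Yudovich solutions on $[0,T]$ with pressures in $[p_-,p_+]$. Put*
$$M(t)=\|\Delta p\|_\infty+\|\Delta\tilde p\|_\infty,\qquad \varepsilon=\|p^0-\tilde p^0\|_2+\|u^0-\tilde u^0\|_2.$$
*There are $C,\vartheta>0$, depending on $T$ and $\int_0^TM$, such that*
$$
\sup_{t\le T}\|\tilde X_t-X_t\|_2^2+\|\tilde p-p\|_{L^2(Q_T)}^2\le C\varepsilon^\vartheta .
$$
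*In particular, Yudovich solutions are unique.*

**Proof.** Let $\xi=\tilde X-X$, $\phi=\tilde p-p$ and $E=\frac12\int|\xi|^2J\,dy$. Then $E$ is absolutely continuous, $E(0)=0$, and
$$
E'\le ME-\int\xi\cdot\big(\nabla\tilde p(\tilde X)-\nabla p(X)\big)J\,dy .
$$
Any two points of $\Omega$ are joined in $\Omega$ by a path of length comparable to their distance. Integrating $\nabla p$ and $\nabla\tilde p$ along such a path and using (3), we get
$$
\xi\cdot\big(\nabla\tilde p(\tilde X)-\nabla p(X)\big)=\phi(\tilde X)-\phi(X)+O\big(M|\xi|\,\omega(|\xi|)\big).
$$
We have $|\xi|\,\omega(|\xi|)\le C\omega(|\xi|^2)$ and $\int\phi(X)J\,dy=\int\phi\,dx=\int\phi(\tilde X)\tilde J\,dy$. By Jensen's inequality,
$$
E'\le CM\omega(E)+\int\phi(\tilde X)(\tilde J-J)\,dy .
$$
By (4) for both solutions,
$$
\tilde J-J=j\big(\tilde p(\tilde X),y\big)-j\big(p(\tilde X),y\big)+O\big(\|\nabla p\|_\infty|\xi|+|p^0-\tilde p^0|+|u^0-\tilde u^0|\big).
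$$
Since $\partial_\pi j\le-c$, the first difference multiplied by $\phi(\tilde X)$ is at most $-c\,\phi(\tilde X)^2$. By (3), $\|\nabla p\|_\infty^2\le CM$. Young's inequality now yields
$$
E'+c\|\phi\|_2^2\le CM\omega(E)+C\varepsilon^2 .
$$
Osgood's lemma gives the estimate. If $\varepsilon=0$, then $X=\tilde X$ and $p=\tilde p$, and (4) gives $u=\tilde u$. ∎

## 6. Proof of Theorem A

We show that any $p^0\in C^{2+\alpha}(\overline\Omega)$ with $\partial_\nu p^0=0$ and any $u^0\in C^1(\overline\Omega;S)$ generate a global regular solution.

**Local existence.** Redefine $b$ outside $[p_-,p_+]$ by composing it with the projection of $p$ onto that interval. For $T\le1$ let
$$
\mathcal X=C([0,T];C^2(\overline\Omega))\cap C^{1/2}([0,T];C^1(\overline\Omega)).
$$
Let $\mathcal K$ be the closed convex set of $\bar p\in\mathcal X$ with $\bar p(0)=p^0$, $\partial_\nu\bar p=0$ and $\|\bar p-p^0\|_{\mathcal X}\le1$.

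Given $\bar p\in\mathcal K$, transport $u^0$ along $-\nabla\bar p$. The result $\bar u$ is bounded in $C^1(\overline Q_T)$. Then solve
$$
\partial_tp-b(\bar p,\bar u)^{-1}\Delta p=|\nabla\bar p|^2,\qquad\partial_\nu p=0,\qquad p(0)=p^0 .
$$
The coefficient and the right-hand side are bounded in $C^{\alpha,\alpha/2}$. Extend them constantly in time to $[T,1]$. Schauder theory [16, Ch. IV, Thm. 5.3] bounds $p$ in $C^{2+\alpha,1+\alpha/2}$, uniformly in $\bar p$ and $T$. Hence $\|p-p^0\|_{\mathcal X}\le CT^{\alpha/2}$.

For small $T$, the map $\bar p\mapsto p$ therefore sends $\mathcal K$ into a compact subset of $\mathcal K$. It is continuous, by compactness and uniqueness for the linear problem. Schauder's theorem gives a fixed point. By the maximum principle it takes values in $[p_-,p_+]$, so it is a regular solution. The time $T$ depends on the data only through $\|p^0\|_{C^{2+\alpha}}$ and $\|u^0\|_{C^1}$.

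**Continuation.** By Proposition 3 there is a unique maximal regular solution, defined on $[0,T^*)$. Suppose $T^*<\infty$. By Proposition 2, the functions $\partial_tp$, $\nabla p$ and $\Delta p$ are bounded on $[0,T^*)$.

By (14) and the boundedness of the velocity, $u$ is uniformly Hölder continuous in $(x,t)$. By (3), $\nabla p$ is uniformly Hölder in $x$. By interpolation with the bound on $\partial_tp$, it is also uniformly Hölder in $t$.

Schauder theory now bounds $p$ in $C^{2+\alpha',1+\alpha'/2}$ up to $T^*$, for some $\alpha'\in(0,\alpha]$. Thus $D^2p$ is bounded, and so $u$ is bounded in $C^1$. A second application of Schauder theory bounds $p$ in $C^{2+\alpha,1+\alpha/2}$. Restarting close to $T^*$ extends the solution beyond $T^*$, a contradiction.

**Conclusion.** By (4), $\rho(x,t)=\rho^0(y)/j(p(x,t),y)$ with $y=X_t^{-1}(x)$. The map $X_t^{-1}$ is $C^1$ in $(x,t)$ and $C^{1+\alpha}$ in $x$. This gives the stated regularity of $\rho$. Uniqueness follows from Proposition 3. ∎

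## 7. Proof of Theorem C

**Step 1: approximation.** Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Let $\delta_n$ be its mollification at scale $1/n$. By Sard's theorem, $\delta_n$ has a regular value $\varepsilon_n\in(1/n,2/n)$. The set $\Omega_n=\{\delta_n>\varepsilon_n\}$ is smooth and satisfies $\{\delta>3/n\}\subset\Omega_n\subset\Omega$.

Near $\partial\Omega\setminus\Sigma$ we have $\delta\in C^2$ and $|\nabla\delta|=1$. Hence, for large $n$, the boundaries $\partial\Omega_n$ have uniform $C^2$ charts near any given compact set $K\subset\mathbb R^d\setminus\Sigma$.

Choose smooth $(p_n^0,u_n^0)$ with values in $[p_-,p_+]\times S$ that converge a.e. to $(p^0,u^0)$, with $p_n^0$ constant near $\partial\Omega_n$. Section 6, applied on each component of $\Omega_n$, gives global regular solutions $(p_n,u_n)$. Put
$$
D_n(t)=\int_0^t\!\!\int_{\Omega_n}|\nabla p_n|^2 .
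$$

**Step 2: small dissipation at small times.** We claim that

$$
D_n(t)\le C\big(t^s+\|p_n^0-p^0\|_{L^2(\Omega_n)}^2\big). \tag{15}
$$

Let $X_t$ and $J_t$ belong to the $n$-th solution, and let $f\in H^1(\mathbb R^d)$ be smooth. Use (6) with $k=p_n^0$, together with $\int f\,dy=\int f(X_t)J_t\,dy$. With all integrals taken over $\Omega_n$,
$$
D_n(t)+c\|J_t-1\|_2^2\le\int p_n^0(J_t-1)=\int(p_n^0-f)(J_t-1)+\int\big(f-f(X_t)\big)J_t .
$$
Let $\mathcal M$ be the Hardy–Littlewood maximal function of $|\nabla f|$. The standard inequality $|f(x)-f(y)|\le C|x-y|(\mathcal M(x)+\mathcal M(y))$ bounds the last integral by $C\|\nabla f\|_{L^2(\mathbb R^d)}\|X_t-\mathrm{id}\|_2$. Also $\|X_t-\mathrm{id}\|_2^2\le CtD_n(t)$. Young's inequality gives
$$
D_n(t)\le C\big(\|p_n^0-f\|_{L^2(\Omega_n)}^2+t\|\nabla f\|_{L^2(\mathbb R^d)}^2\big).
$$
Take for $f$ the mollification at scale $\sqrt t$ of an $H^s$ extension of $p^0$. This proves (15).

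**Step 3: second derivatives.** For compact $K\subset\mathbb R^d\setminus\Sigma$, $t\le T$ and large $n$, we claim that

$$
\int_t^{2t}\!\!\int_{K\cap\Omega_n}|D^2p_n|^2\le C_{K,T}\,t^{-1}D_n(2t). \tag{16}
$$

Write $p=p_n$. Let $x_0\in K\cap\Omega_n$, $t_0\in[t,2t]$ and $\ell=\varepsilon\sqrt t$, with $\varepsilon$ small. Set
$$
Q=(B_{2\ell}(x_0)\cap\Omega_n)\times(t_0-4\ell^2,t_0),\qquad\mathcal N=\ell^{-2}\iint_Q|\nabla p|^2 .
$$
By Lemma 1(a), $\operatorname{osc}_Qp\le C\varepsilon^{\mu_0}$.

Let $\eta$ be a standard parabolic cutoff for $B_{2\ell}(x_0)\times(t_0-4\ell^2,t_0)$ that equals $1$ on $B_\ell(x_0)\times(t_0-\ell^2,t_0)$. With constants independent of $\varepsilon$ and $n$,
$$
\begin{aligned}
\iint\eta^2|\nabla p|^4&\le C\varepsilon^{2\mu_0}\Big(\iint\eta^2|D^2p|^2+\mathcal N\Big),\\
\iint\eta^2|\partial_tp|^2&\le C\Big(\iint\eta^2|\nabla p|^4+\mathcal N\Big),\\
\iint\eta^2|D^2p|^2&\le C\Big(\iint\eta^2|\Delta p|^2+\mathcal N\Big).
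\end{aligned}
$$
The first inequality follows by Cauchy–Schwarz from
$$\int\eta^2|\nabla p|^4=-\int\big(p-p(x_0,t_0)\big)\operatorname{div}\big(\eta^2|\nabla p|^2\nabla p\big).$$
The second follows by multiplying (5) by $\eta^2\partial_tp$. For the third, let $\mathrm{II}$ be the second fundamental form of $\partial\Omega_n$. The Neumann condition gives
$$
\int\eta^2\big(|D^2p|^2-|\Delta p|^2\big)=-\int_{\partial\Omega_n}\eta^2\,\mathrm{II}(\nabla p,\nabla p)-2\int\eta\nabla\eta\cdot\big(D^2p\,\nabla p-\Delta p\,\nabla p\big).
$$
Apply the $W^{1,1}$ trace inequality to $\eta^2|\nabla p|^2$, and then Young's inequality.

By (5), $|\Delta p|\le C(|\partial_tp|+|\nabla p|^2)$. For small $\varepsilon=\varepsilon(K,T)$, the three inequalities therefore give $\iint\eta^2|D^2p|^2\le C\mathcal N$. Summing over a cover with bounded overlap proves (16).

**Step 4: the limit velocity.** Extend $\rho_n=R(p_n,u_n)u_n$ and $v_n=-\nabla p_n$ by zero. By Lemma 1(a), along a subsequence $p_n\to p$ locally uniformly in $\Omega\times(0,\infty)$. By (16) and interpolation, $\nabla p_n\to\nabla p$ in $L^2_{\rm loc}$ there.

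Since $v_n$ is bounded in $L^2$ by (15), it follows that $v_n\to v=-\mathbf 1_\Omega\nabla p$ in $L^1(\mathbb R^d\times(0,T))$, and $v\in L^2$. We may also assume $\rho_n\rightharpoonup^*\rho$ in $L^\infty$. Then $\rho$ solves the continuity equations with velocity $v$ and datum $\rho^0$. Moreover $\rho_i\ge0$ and $\sum_i\rho_i\ge c>0$ in $Q_T$.

Passing to the limit in (15) and (16) gives
$$\int_t^{2t}\|D^2p\|_{L^2(K\cap\Omega)}^2\le Ct^{s-1}.$$
By Hölder's inequality, $\int_t^{2t}\|D^2p\|^k_{L^2(K\cap\Omega)}\le Ct^{1-k(2-s)/2}$ for $1\le k\le2$. Summing over dyadic $t$ proves the integrability asserted in the theorem.

In particular, $v\in L^1(0,T;BV_{\rm loc}(\mathbb R^d\setminus\Sigma))$. Since $\operatorname{div}v_n=-\mathbf 1_{\Omega_n}\Delta p_n$, the bound (16) also shows that on $\mathbb R^d\setminus\Sigma$,
$$\operatorname{div}v=-\mathbf 1_\Omega\Delta p\in L^1\big(0,T;L^1_{\rm loc}(\mathbb R^d\setminus\Sigma)\big).$$

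**Step 5: renormalization.** Let $w$ be any bounded $\mathbb R^N$-valued solution of the continuity equations with velocity $v$ and datum $w^0$, extended by zero outside $\Omega$. We claim that, for the Euclidean norm,

$$
\int_\Omega|w(t)|=\int_\Omega|w^0|\qquad\text{for a.e. }t. \tag{17}
$$

Set $v=0$ and $w=w^0$ for $t<0$. Ambrosio's renormalization theorem [3] is local, and it applies to fields in $L^1_tBV_{\rm loc}$ with locally integrable divergence. For $H\in C^1$ it gives
$$
\partial_tH(w)+\operatorname{div}\big(H(w)v\big)=\big(H(w)-w\cdot\nabla H(w)\big)\operatorname{div}v\quad\text{in }(\mathbb R^d\setminus\Sigma)\times(-\infty,T).
$$
The vector-valued case follows from the scalar one. Indeed, the identity is linear in $H$, and powers of linear forms span all polynomials.

Take $H=(|w|^2+\varepsilon^2)^{1/2}$, so that $|H-w\cdot\nabla H|\le\varepsilon$. Letting $\varepsilon\to0$ gives $\partial_t|w|+\operatorname{div}(|w|v)=0$ away from $\Sigma$.

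Since $\mathcal H^{d-2}(\Sigma)<\infty$, the set $\Sigma$ has zero $H^1$ capacity. For $d\ge3$ see [10, §4.7], and for $d=2$ the set is finite. So there are $\chi_l\in C_c^\infty(\mathbb R^d)$, equal to $1$ near $\Sigma$, with $\chi_l\to0$ in $H^1$. Testing with $1-\chi_l$ and using $v\in L^2$ proves (17).

Applied to the difference of two solutions, (17) gives the uniqueness assertion of the theorem.

**Step 6: the equation of state.** By (4), $\int|\rho_n(t)|=\int|\rho_n^0|$, which tends to $\int|\rho^0|$. Using (17) for $\rho$, we obtain
$$
\frac12\int_0^T\!\!\int_{\Omega_n}|\rho_n|\left|\frac{\rho_n}{|\rho_n|}-\frac\rho{|\rho|}\right|^2=\iint_{Q_T}\Big(|\rho_n|-\rho_n\cdot\frac\rho{|\rho|}\Big)\longrightarrow T\!\int_\Omega|\rho^0|-\iint_{Q_T}|\rho|=0 .
$$
Hence, along a subsequence, $u_n\to u:=\rho/\sum_i\rho_i$ almost everywhere. Therefore $\rho_n=R(p_n,u_n)u_n\to R(p,u)u$ almost everywhere. This shows that $\rho=R(p,u)u$, so $\rho$ is a weak solution. ∎

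## 8. Proof of Theorem B

The function $p^0$ extends to a function in $H^s(\mathbb R^d)$ for $s<\beta$. Repeat Section 7 with $\Omega_n=\Omega$, $\Sigma=\emptyset$ and $p_n^0=e^{\Delta/n}p^0$, where $e^{t\Delta}$ is the Neumann heat semigroup.

These data belong to $C^{2+\alpha}(\overline\Omega)$, satisfy the Neumann condition, take values in $[p_-,p_+]$, and converge uniformly to $p^0$. By Lemma 1(b) for the heat equation, they are bounded in a fixed Hölder space. Proposition 2 therefore gives (2) uniformly in $n$ and in $u^0$.

The limiting weak solution inherits (2), and it satisfies $\operatorname{div}v=-\mathbf 1_\Omega\Delta p$. So it is a Yudovich solution. It is unique by Proposition 3, and it satisfies (4) by Section 5.

By (2), the norms $\|\partial_tp\|_\infty$, $\|\nabla p\|_\infty$ and $\|\Delta p\|_\infty$ are integrable on $(0,\infty)$, with exponentially small tails. Thus $p(t)$ converges uniformly and exponentially to a constant $p_\infty$. Letting $t\to\infty$ in $\int j(\Pi_t,y)\,dy=|\Omega|$ identifies this constant.

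For the same reason, $X_t$ converges uniformly to a map $X_\infty$, and (14) holds with an exponent independent of $t$. Hence $X_\infty$ is a bi-Hölder homeomorphism of $\overline\Omega$, and $X_t^{-1}\to X_\infty^{-1}$ uniformly.

If $u^0$ is continuous, this gives $u^0\circ X_t^{-1}\to u^0\circ X_\infty^{-1}$ in $L^1$. The general case follows by density, because $(X_t^{-1})_\#dx\le C\,dy$ for all $t\in[0,\infty]$. ∎
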